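# The arithmetic Hodge index theorem on quasi-projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the arithmetic Hodge index theorem, with its equality case, for a single tuple of nef adelic line bundles on a quasi-projective variety over a finitely generated field of characteristic zero. In this setting the equality case was known only when equality holds for all tuples at once. Our hypotheses are weaker than those of Yuan and Zhang even for projective varieties over number fields. We also show, without assuming integrability, that the numerically trivial adelic line bundles on $V$ form a group isomorphic to $\mathcal O(V)^\times\otimes(\mathbb R/\mathbb Q)$.

## 1. Introduction

### 1.1. Notation

Let $F$ be a finitely generated field of transcendence degree $r\ge0$ over $\mathbb Q$. Let $\pi:V\to\operatorname{Spec}F$ be a normal, geometrically integral, quasi-projective variety of dimension $d\ge1$.

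An *adelic line bundle* means an adelic $\mathbb Q$-line bundle over $\mathbb Z$ in the sense of [YZ26]. We write $\widehat{\rm Pic}(V)$ for the group of their isomorphism classes, and $\widetilde M$ for the geometric part of $\overline M$ over $F$. For nef $\overline L$, the class $\widetilde L$ is big when $\widetilde L^d>0$. We call $\overline M$ *$\overline L$-bounded* if $\overline L\pm\varepsilon\overline M$ are both nef for some $\varepsilon>0$.

For a product $P=\overline M_0\cdots\overline M_d$, we write $P\equiv0$ (respectively $P\preceq0$) if the number
$$P\cdot\pi^*\overline H_1\cdots\pi^*\overline H_r$$
is zero (respectively nonpositive) for all nef $\overline H_j$ on $\operatorname{Spec}F$. Over a number field this is a condition on one real number. One factor of $P$ may be non-integrable; see §2.

An ample hermitian line bundle $\overline H$ on a generically smooth projective model of $F$ defines the Moriwaki height of a closed point $x\in V$:
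$$h^{\overline H}_{\overline M}(x)=\frac{\overline M|_x\cdot\overline H^{\,r}}{[F(x):F]}.$$

### 1.2. Previous results

**Projective varieties.** Extending work of Faltings, Hriljac and Moriwaki [Fa, Hr, Mo96], Yuan and Zhang proved the following ([YZ17], [YZ13, Theorem 1.2]). Let $V$ be projective, let $\overline L_1,\dots,\overline L_{d-1}$ be nef with each $L_i$ big, and let $\overline M$ be integrable with $M\cdot L_1\cdots L_{d-1}=0$. Then
$$\overline M^2\cdot\overline L_1\cdots\overline L_{d-1}\preceq0.$$
Equality holds exactly for pull-backs from $F$, provided that for every $i$:

* $L_i$ is ample;
* $\overline L_i-\overline N$ is nef for some $\overline N\in\widehat{\rm Pic}(\mathbb Q)$ of positive degree;
* $\overline M$ is $\overline L_i$-bounded.

Carney [Ca] proved the function field analogue.

**Quasi-projective varieties.** Shang [Sh, Theorem 1.3] treats the equality case for integrable $\overline M$ under the assumption that
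$$\widetilde M\cdot\widetilde A_1\cdots\widetilde A_{d-1}=0\quad\text{and}\quad\overline M^2\cdot\overline A_1\cdots\overline A_{d-1}\equiv0$$
for *all* integrable $\overline A_i$. The main theorem of that paper [Sh, Theorem 1.2] identifies numerically trivial integrable bundles with those whose heights vanish at all points, and with pull-backs of numerically trivial bundles on $F$. Abboud [Ab] proved a local theorem for one tuple, for vertical bundles with compact support.

In the geometric setting, Hu [Hu] determined the kernel of a supercritical tuple of nef classes on a smooth complex projective variety. A mixed Hodge–Riemann relation for geometric adelic line bundles appears in [DAO].

### 1.3. New results

For $u=\sum_j f_j\otimes\lambda_j\in\mathcal O(V)^\times\otimes\mathbb R$, the sum $\widehat{\rm div}(u)=\sum_j\lambda_j\widehat{\rm div}(f_j)$ is an adelic divisor supported on the boundary. It defines an integrable adelic line bundle $\overline{\mathcal O}(u)$. Let $\mathcal U(V)$ be the group of these bundles. Lemma 2.2 shows that
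$$\mathcal U(V)\simeq\mathcal O(V)^\times\otimes(\mathbb R/\mathbb Q).$$

For projective $V$ these bundles come from $F$, but in general they do not. For example, take $V=\mathbb G_{m,\mathbb Q}$ and $u=t\otimes\sqrt2$. An isomorphism of $\overline{\mathcal O}(u)$ with a pull-back would make $|t|^{\sqrt2-q}$ constant on $\mathbb C^\times$ for some $q\in\mathbb Q$, which is impossible. In [Sh, Remark 1.9] such bundles are regarded as trivial. With the notion of isomorphism in [YZ26], the statements of [Sh] must therefore be read modulo $\mathcal U(V)$. We use no result of [Sh].

**Definition.** Let $\overline L,\overline L_1,\dots,\overline L_{d-1}$ be nef.

* $\overline M$ is *weakly $\overline L$-bounded* if it is a limit, in the boundary topology, of bundles $\overline X_k+\pi^*\overline N_k$, where $\overline X_k$ is $\overline L$-bounded and $\overline N_k$ is integrable.
* The tuple $(\overline L_1,\dots,\overline L_{d-1})$ is *supercritical* if $\overline L_i^{\,2}\cdot\overline L_1\cdots\overline L_{d-1}\not\equiv0$ for every $i$. For $d=1$ this condition is empty.

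**Theorem A.** *Let $(\overline L_1,\dots,\overline L_{d-1})$ be a supercritical tuple of nef adelic line bundles on $V$. Let $\overline M$ be integrable with $\widetilde M\cdot\widetilde L_1\cdots\widetilde L_{d-1}=0$. Then*
$$\overline M^2\cdot\overline L_1\cdots\overline L_{d-1}\preceq0.$$
*If $\overline M$ is weakly $\overline L_i$-bounded for every $i$, then*
$$\overline M^2\cdot\overline L_1\cdots\overline L_{d-1}\equiv0\iff\overline M\in\pi^*\widehat{\rm Pic}(F)_{\rm int}+\mathcal U(V).$$

The next result gives a simple test for supercriticality and settles the equality case for the remaining tuples.

**Proposition 1.1.** *Let $d\ge2$ and let $\overline L_1,\dots,\overline L_{d-1}$ be nef.*

1. *If all $\widetilde L_i$ are big, the tuple is supercritical if and only if $(\overline L_1+\dots+\overline L_{d-1})^{d+1}\not\equiv0$.*
2. *Suppose the tuple is not supercritical. Then $\overline M^2\cdot\overline L_1\cdots\overline L_{d-1}\equiv0$ for every integrable $\overline M$ that is weakly $\overline L_i$-bounded for all $i$ and satisfies $\widetilde M\cdot\widetilde L_1\cdots\widetilde L_{d-1}=0$.*

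Thus Theorem A extends the Yuan–Zhang equality case to quasi-projective varieties and weakens each of its three hypotheses. Bigness suffices in place of ampleness. Only the sum of the $\overline L_i$ needs nonzero arithmetic self-intersection. Boundedness is needed only up to limits and pull-backs.

The last change is a real gain. Suppose $\overline L$ is an ample hermitian bundle on a smooth projective variety over a number field. Then every integrable continuous archimedean metric $e^{-f}$ on $\mathcal O_V$ is weakly $\overline L$-bounded, by smooth approximation. It is $\overline L$-bounded only if $dd^cf$ has bounded coefficients.

Some boundedness hypothesis is necessary when $d\ge2$. A smooth bump function $f$, supported where the curvature of $\overline L_1$ vanishes, gives a nontrivial case of equality. We do not classify equality for bundles that are not weakly bounded.

**Theorem B.** *For any adelic line bundle $\overline M$ on $V$, integrable or not, the following are equivalent.*

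* (a) *$\overline M\cdot\overline A_1\cdots\overline A_d\equiv0$ for all integrable $\overline A_i$ on nonempty open subsets of $V$.*
* (b) *For every ample $\overline H$ as in §1.1 and every $\varepsilon>0$, the set of points $x$ with $|h^{\overline H}_{\overline M}(x)|>\varepsilon$ is not Zariski dense.*
* (c) *$\overline M\in\mathcal U(V)$.*

*If $\overline M$ is integrable, they are also equivalent to:*

* (d) *$\overline M\cdot\overline L^d\equiv0$ and $\overline M^2\cdot\overline L^{d-1}\equiv0$ for one nef $\overline L$ on $V$ such that $\overline L^{d+1}\not\equiv0$ and $\overline M$ is weakly $\overline L$-bounded.*

A bundle $\overline L$ satisfying the last two conditions in (d) always exists. Write $\overline M=\overline A-\overline B$ with $\overline A,\overline B$ nef, and add an ample model bundle to $\overline A+\overline B$. Over a number field, two intersection numbers therefore decide numerical triviality.

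**Corollary C.** *Let $\overline A,\overline B$ be nef on $V$. In each of the following cases $\overline A-\overline B\in\mathcal U(V)$, so their heights agree at every point.*

1. *$\overline A^{d+1}\equiv\overline A^d\cdot\overline B\equiv\overline B^{d+1}\not\equiv0$.*
2. *$F$ is a number field, $\widetilde A^d=\widetilde A^{d-1}\cdot\widetilde B=\widetilde B^d>0$, and both heights tend to $0$ along one generic sequence.*

Part 1 is the quasi-projective form of Teissier's proportionality theorem. It is due to Boucksom, Favre and Jonsson [BFJ] for projective varieties, and to Ikoma [Ik] for projective arithmetic varieties.

### 1.4. Method

Section 3 shows by multilinear algebra that equality for one tuple propagates to all tuples. The use of $\overline L\pm\varepsilon\overline M$ comes from the variational argument of [YZ17]. The notion of supercriticality is adapted from Shenfeld and van Handel [SvH].

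Section 4 classifies numerically trivial divisors by induction on the transcendence degree, using Deligne pairings along a fibration in curves. For a curve we follow the pattern of [YZ13] and [Sh]: first Néron–Tate heights, then local constancy. The use of the theorem of Qu and Yin [QY] in §6 also follows [Sh].

## 2. Adelic divisors as functions

Let $E$ be a finitely generated field of transcendence degree $n$ over $\mathbb Q$. A *model* of $E$ is a normal integral scheme, projective and flat over $\mathbb Z$, with function field $E$.

A *model divisor* is an arithmetic $\mathbb Q$-Cartier divisor with continuous metric on some model. We identify it with its pull-backs to higher models. We call it *smooth*, or *ample*, if on some generically smooth model its metric is smooth, or it is arithmetically ample with a smooth positive metric.

Every smooth model divisor is a difference of ample ones. Every model divisor $D$ satisfies $-\mathcal E\le D\le\mathcal E$ for some effective ample $\mathcal E$. We write $e$ for the nef model divisor with zero finite part and Green function $1$.

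### Places and limits

A *place* of $E$ is one of the following:

* an embedding $E\to\mathbb C$;
* a valuation $w=\operatorname{ord}_W/\operatorname{ord}_W(p)$, where $W$ is a component of the fibre of a model over a prime $p$.

Let $\Omega_E$ be the set of places. The embeddings form a subset of full measure in the complex points of every model. The valuations are exactly the real valuations with $w(p)=1$ whose residue field has transcendence degree $n$ over $\mathbb F_p$. Hence places restrict to places of subfields.

A model divisor defines a real function on $\Omega_E$: evaluate its Green function at an embedding, and apply $w$ to a local equation. The divisor is effective if and only if this function is nonnegative. Indeed, a nonnegative Green function forces the horizontal multiplicities to be nonnegative, and models are normal.

For functions on $\Omega_E$, write $D_k\to D$ if
$$|D-D_k|\le\varepsilon_k\mathcal E\tag{2.1}$$
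for one model divisor $\mathcal E$ and rational numbers $\varepsilon_k\to0$. Let $\mathbf D(E)$ be the real vector space of limits of model divisors. We may always take the $D_k$ smooth and $\mathcal E$ effective and ample.

For a prime divisor $Y$ on a model, $\operatorname{ord}_Y(D)=\lim\operatorname{ord}_Y(D_k)$ is well defined. The elements $\widehat{\rm div}(u)$ with $u\in E^\times\otimes\mathbb R$ are called *principal*. For a subfield $F\subset E$, we regard $\mathbf D(F)$ as a subspace of $\mathbf D(E)$ by pull-back.

As in [YZ26], an element is *strongly nef* if it is a limit of nef model divisors, and *integrable* if it is a difference of strongly nef elements. An element $D$ is *nef* if, for some strongly nef $A$, all $D+\varepsilon A$ with $\varepsilon>0$ are strongly nef.

### Intersection numbers

Let $D_k\to D$ with $D_k$ smooth, and let $A_{i,j}\to A_i$ with $A_{i,j}$ nef model divisors. Put
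$$D\cdot A_1\cdots A_n=\lim_{k,j}D_k\cdot A_{1,j}\cdots A_{n,j}.$$
The limit exists by the argument of [YZ26, Proposition 4.1.1], which we recall. Choose one effective ample $\mathcal E$ that serves for all the sequences and satisfies $A_{i,j}\le\mathcal E$. Effective divisors have nonnegative intersection with nef ones. So replacing $k$ by $l$ changes the number by at most $(\varepsilon_k+\varepsilon_l)\mathcal E^{n+1}$, uniformly in $j$. For fixed $k$, write $D_k$ as a difference of nef divisors. The same estimate in the other slots then gives convergence in $j$. These estimates also give independence of choices.

Extend the product linearly to integrable $A_i$. The following properties pass from models to the limit.

**(I1)** The product is symmetric on integrable elements and vanishes if a factor is principal. If the $A_i$ are nef, it is nonnegative when $D$ is nef or $D\ge0$. In particular it is continuous in $D$ for the convergence (2.1).

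**(I2)** The product is continuous under approximation of the $A_i$ by nef model divisors. Every nef model divisor is a limit of ample ones: add a small ample divisor and apply Richberg's regularization. So vanishing against integrable elements can be tested on ample model divisors.

**(I3)** Let $F\subset E$ have transcendence degree $r$ over $\mathbb Q$, and put $d=n-r$. Let $A_i\in\mathbf D(E)$ and $N_j\in\mathbf D(F)$, with at most one of them non-integrable. The projection formula (see [YZ26, §§4.4, 4.6]) gives
$$A_1\cdots A_d\cdot N_0\cdots N_r=(\widetilde A_1\cdots\widetilde A_d)\,(N_0\cdots N_r).$$
The first factor on the right is the limit of the intersection numbers on the generic fibres over $F$.

**Lemma 2.1.** *Let $n\ge1$ and let $L_1,\dots,L_{n-1}\in\mathbf D(E)$ be nef. The form $(X,Y)\mapsto X\cdot Y\cdot L_1\cdots L_{n-1}$ on integrable elements has no positive definite plane.*

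*Proof.* Positive definiteness of the Gram matrix of $X,Y$ is an open condition. So we may assume that all the divisors lie on one model and that the $L_i$ are ample. Some nonzero rational combination $Z$ of $X$ and $Y$ has $Z_{\mathbb Q}\cdot L_{1,\mathbb Q}\cdots L_{n-1,\mathbb Q}=0$. The Yuan–Zhang inequality of §1.2, over the algebraic closure of $\mathbb Q$ in $E$, gives $Z^2\cdot L_1\cdots L_{n-1}\le0$. ∎

### Adelic line bundles

Now let $E=F(V)$. An adelic line bundle $\overline M$ with a nonzero rational section $s$ gives an element $\widehat{\rm div}(s)\in\mathbf D(E)$. This assignment preserves nefness, integrability and intersection numbers. If the function $\widehat{\rm div}(s)$ is zero, then the defining Cauchy sequence is a null sequence, so $\overline M$ is trivial.

**Lemma 2.2.** *The element $\widehat{\rm div}(s)$ is principal if and only if $\overline M\in\mathcal U(V)$. Moreover, $\mathcal U(V)\simeq\mathcal O(V)^\times\otimes(\mathbb R/\mathbb Q)$.*

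*Proof.* Suppose $\widehat{\rm div}(s)=\widehat{\rm div}(u)$. Write $u=f_0+\sum_{j\ge1}\lambda_jf_j$ with $f_j\in E^\times\otimes\mathbb Q$ and with $1,\lambda_1,\lambda_2,\dots$ linearly independent over $\mathbb Q$.

For each prime divisor $Y$ of $V$, the number $\operatorname{ord}_Y(s)$ is rational. Hence $\operatorname{ord}_Y(f_j)=0$ for $j\ge1$. By normality these $f_j$ lie in $\mathcal O(V)^\times\otimes\mathbb Q$, and $\overline M\simeq\overline{\mathcal O}(u-f_0)$. The converse is clear.

The map $\widehat{\rm div}$ is injective on $E^\times\otimes\mathbb R$. Indeed, let $K$ be the algebraic closure of $\mathbb Q$ in $E$. An element with zero divisor on a model lies in $O_K^\times\otimes\mathbb R$, where the logarithmic embedding is injective. Thus $\overline{\mathcal O}(u)$ is trivial exactly when $u\in\mathcal O(V)^\times\otimes\mathbb Q$. ∎

## 3. From one tuple to all tuples

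**Lemma 3.1.** *Let $q$ be a symmetric bilinear form on a real vector space, with no positive definite plane.*

1. *If $q(a,a)>0$ and $q(x,a)=0$, then $q(x,x)\le0$. Equality implies $x\in\ker q$.*
2. *If $q(e,e)=q(x,e)=0$ and $e\notin\ker q$, then $q(x,x)\le0$. Equality implies $x-ce\in\ker q$ for some $c\in\mathbb R$.*

*Proof.* (1) The form is negative semidefinite on $a^\perp$. By Cauchy–Schwarz, an isotropic $x\in a^\perp$ is orthogonal to $a^\perp$. It is also orthogonal to $a$, hence to everything.

(2) Choose $b$ with $q(b,e)>0$. For large $t$, the vector $a=b+te$ satisfies $q(a,a)>0$ and $q(a,e)>0$. Put $c=q(x,a)/q(e,a)$ and apply (1) to $x-ce$, which has the same square as $x$. ∎

Let $\mathcal W$ be a real vector space spanned by a convex cone $\mathcal N$ containing $0$. Suppose it carries a symmetric $(d+1)$-linear form, written as a product, with the following properties.

* **(P)** Products of elements of $\mathcal N$ are nonnegative.
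* **(H)** For $A_1,\dots,A_{d-1}\in\mathcal N$, the form $(x,y)\mapsto xyA_1\cdots A_{d-1}$ has no positive definite plane.

Write $Q\sim0$ if a partial product $Q$ gives zero however the remaining slots are filled. Fix $e\in\mathcal N$ with $e^2\sim0$.

For $L\in\mathcal N$, let $B(L)$ be the vector space of all $X$ such that $L\pm\varepsilon X\in\mathcal N$ for some $\varepsilon>0$. Let $\overline B(L)$ be the space of weak limits of sequences in $B(L)+\mathbb Re$. Here weak convergence means convergence of the products with any $d$ fixed elements of $\mathcal W$.

**Proposition 3.2.** *Let $L_1,\dots,L_{d-1}\in\mathcal N$ satisfy $L_i^2L_1\cdots L_{d-1}>0$ for all $i$. Suppose that $M\in\overline B(L_i)$ for all $i$ and that $ML_1\cdots L_{d-1}\sim0$. Then $M\sim0$.*

*Proof.* There is nothing to prove if $d=1$. Let $d\ge2$ and put $\Gamma=L_2\cdots L_{d-1}$. For $A\in\mathcal N$, consider the form $q(x,y)=xy(L_1+A)\Gamma$. By (P) and the hypothesis $ML_1\Gamma\sim0$,
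$$q(L_1,L_1)\ge L_1^3\Gamma>0,\qquad q(M,L_1)=0,\qquad q(M,M)=M^2A\Gamma.$$
Lemma 3.1(1) therefore gives, for every $A\in\mathcal N$,
$$M^2A\Gamma\le0,\qquad\text{and}\qquad M^2A\Gamma=0\ \Longrightarrow\ MA\Gamma\sim0.\tag{3.1}$$

Let $X\in B(L_1)$. For small $\varepsilon>0$, the two numbers $M^2(L_1\pm\varepsilon X)\Gamma$ are nonpositive and have sum zero. Both vanish, so (3.1) gives
$$MX\Gamma\sim0\qquad\text{for all }X\in B(L_1).\tag{3.2}$$

Write $M$ as a weak limit of $X_k+c_ke$ with $X_k\in B(L_1)$. By (3.2) and $e^2\sim0$,
$$M^2e\Gamma=\lim_kM(X_k+c_ke)e\Gamma=0.$$
Hence $Me\Gamma\sim0$ by (3.1). Together with (3.2), this gives, for every $A\in\mathcal N$,
$$M^2A\Gamma=\lim_kM(X_k+c_ke)A\Gamma=0.$$
By (3.1) again, $MA\Gamma\sim0$.

We have shown that $M(L_1+A_1)L_2\cdots L_{d-1}\sim0$ for every $A_1\in\mathcal N$. The argument used the positivity and boundedness hypotheses only for $i=1$. By (P), the new tuple still satisfies them for $i\ge2$. Repeating the argument in each remaining slot gives
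$$M(L_1+A_1)\cdots(L_{d-1}+A_{d-1})\sim0\qquad\text{for all }A_i\in\mathcal N.$$
Each set $L_i+\mathcal N$ spans $\mathcal W$, so $M\sim0$. ∎

## 4. Numerically trivial divisors are principal

In this section $F\subset E$ are finitely generated fields, $F$ is algebraically closed in $E$, and $r=\operatorname{trdeg}_{\mathbb Q}F$.

### 4.1. Curves

Assume that $E=F(C)$ for a smooth projective curve $C$. A model divisor $G$ of $E$ has a generic part $G_C\in\operatorname{Div}(C)_{\mathbb Q}$.

Let $D_k\to D$ as in (2.1). Then $\mathcal E_C$ and all the $(D_k)_C$ are supported in one finite set $S\subset C$, and the $(D_k)_C$ converge to a real divisor $D_C$.

If $D_C=0$, we may arrange that $(D_k)_C=0$ for all $k$. To do so, subtract $\sum_{x\in S}\operatorname{ord}_x(D_k)\,\overline x$ from $D_k$, where $\overline x$ is a fixed smooth model divisor with generic part $[x]$. We call such approximants *vertical*.

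**Lemma 4.1.** *Let $D\in\mathbf D(E)$ and let $A$ be an ample model divisor of $E$. There is $P\in\mathbf D(F)$ such that*
$$P\cdot H_1\cdots H_r=D\cdot A\cdot H_1\cdots H_r$$
*for all integrable $H_j\in\mathbf D(F)$. If $D_C=0$ and $D$ is constant on each fibre of $\Omega_E\to\Omega_F$, then $D\in\mathbf D(F)$.*

*Proof.* A high multiple of an ample hermitian bundle has a small section that is nonzero at finitely many prescribed points [Mo95]. So we may assume that $A$ is effective and that $A_C$ is disjoint from $S$.

Let $G$ be a smooth model divisor with $G_C$ supported in $S$. By flattening, $G$ and $A$ are defined on a flat projective family with generic fibre $C$ over a model of $F$. Their Deligne pairing has a canonical rational section, whose divisor is a model divisor $\langle G,A\rangle$ of $F$. It satisfies
$$\langle G,A\rangle\cdot H_1\cdots H_r=G\cdot A\cdot H_1\cdots H_r;$$
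see [YZ26, §§4.2, 4.4]. Its values are the local intersection numbers
$$\langle G,A\rangle(\sigma)=g_A(G_{C,\sigma})+\int_{C_\sigma}g_G\,c_1(A),\qquad\langle G,A\rangle(v)=\frac{(G\cdot A)_R}{\operatorname{ord}_R(p)}.$$
Here $\sigma$ is an embedding of $F$, and $v$ is a place over $p$ with valuation ring $R$. The number $(G\cdot A)_R$ is computed on a regular model of $C$ over $R$.

These values are linear in $G$. They are nonnegative when $G$ is effective, because $A$ is nef and effective and has no horizontal component in common with $G$. Hence
$$|\langle D_k,A\rangle-\langle D_l,A\rangle|\le(\varepsilon_k+\varepsilon_l)\langle\mathcal E,A\rangle.$$
The limit $P=\lim\langle D_k,A\rangle$ has the required property.

If $D_C=0$, use vertical approximants. Then, for each place $v$ of $F$,
$$\langle D_k,A\rangle(v)=\int D_k\,d\mu_v.$$
The measure $\mu_v$ lives on the fibre over $v$, has mass $\deg A_C>0$, and is independent of $k$. At an embedding it is $c_1(A)|_{C_\sigma}$. At a valuation it is $\sum_Wm_W(A\cdot W)\delta_W$, where $\sum m_WW$ is the special fibre of a regular model carrying $A$.

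The function $\mathcal E$ is $\mu_v$-integrable, so $P(v)=\int D\,d\mu_v$. If $D$ is constant on fibres, it follows that $D=P/\deg A_C$. ∎

**Proposition 4.2.** *Let $D\in\mathbf D(E)$. Suppose that $D\cdot A\cdot H_1\cdots H_r=0$ for all integrable $A\in\mathbf D(E)$ and $H_j\in\mathbf D(F)$. Then $D$ is the sum of a principal element and an element of $\mathbf D(F)$.*

*Proof.* **Step 1: the generic part.** Fix an ample model divisor $H$ of $F$. Taking $A=e$ and using (I3), we get $\deg D_C=0$.

We use the Faltings–Hriljac formula over $F$ [YZ26, Theorem 6.5.1]. It says that every $\mathbb Q$-divisor $G$ of degree zero on $C$ has an integrable adelic extension $\overline G$ with
$$\overline G\cdot T\cdot H^r=0$$
for all integrable adelic divisors $T$ on $C$ with $T_C=0$. Moreover, such an extension satisfies
$$\overline G^2\cdot H^r=-2\hat h_H(G),$$
where $\hat h_H$ is the Néron–Tate height on the Jacobian $J$.

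The group $J(F)$ is finitely generated, and $\hat h_H$ has the Northcott property [Mo00]. Hence $\hat h_H$ is positive definite on $J(F)\otimes\mathbb R$.

Write $D_C=\sum\lambda_jG_j$ with $\lambda_j$ real and $G_j$ integral of degree zero. Put $\overline G=\sum\lambda_j\overline G_j$. Sums of extensions as above are again such extensions, so polarization gives $\overline G^2\cdot H^r=-2\hat h_H(D_C)$. The element $D-\overline G$ has vertical approximants, so $(D-\overline G)\cdot\overline G\cdot H^r=0$. Therefore
$$0=D\cdot\overline G\cdot H^r=-2\hat h_H(D_C).$$

It follows that $D_C=\operatorname{div}(u)$ for some $u\in E^\times\otimes\mathbb R$. After subtracting $\widehat{\rm div}(u)$, we may assume that $D_C=0$. Fix vertical approximants $D_k$. By Lemma 4.1, it remains to show that $D$ is constant on the fibres of $\Omega_E\to\Omega_F$.

**Step 2: finite places.** Let $w,w'\in\Omega_E$ lie over a place $v$ of residue characteristic $p$. Choose a generically smooth model $\mathcal B$ of $F$ on which $v$ is a prime divisor $Z$. Let $H$ be ample on $\mathcal B$, and put $R=\mathcal O_{\mathcal B,Z}$.

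By resolution of excellent surfaces, $C$ has a regular projective model $\mathcal C$ over $R$ on which $w$ and $w'$ are among the components $W_1,\dots,W_m$ of the special fibre.

Fix $j$. Extend $\mathcal C$ to a model of $E$ over $\mathcal B$, blow up the closure of $W_j$, and normalize. This does not change $\mathcal C$. It extends $W_j$ to a Cartier divisor $T$ supported over $Z$. Give $T$ the Green function $0$.

Compute $D_k\cdot T\cdot H^r$ on a model carrying both $D_k$ and $T$. The components of $T$ that do not dominate $Z$ contribute nothing, since their images in $\mathcal B$ have dimension less than $r$. The projection formula for the other components gives
$$D_k\cdot T\cdot H^r=\log p\cdot\deg_H(Z)\sum_i\operatorname{ord}_{W_i}(D_k)\,(W_i\cdot W_j).$$

Let $k\to\infty$. We find that $\sum_i\operatorname{ord}_{W_i}(D)W_i$ is orthogonal to every $W_j$. The special fibre is connected. By Zariski's lemma [Liu, Theorem 9.1.23], this divisor is therefore a real multiple of the special fibre, and hence of $\operatorname{div}(p)$. Thus $D(w)=D(w')$.

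**Step 3: infinite places.** Choose a morphism $\mathcal X\to\mathcal B$ of generically smooth models with $\mathcal E$ defined on $\mathcal X$, and let $H$ be ample on $\mathcal B$. Choose a dense open set $B^\circ\subset\mathcal B_{\mathbb Q}$ over which the family $X^\circ\to B^\circ$ is smooth and the support of $\mathcal E$ is finite étale. Let $\Sigma\subset B^\circ(\mathbb C)$ be the set of embeddings of $F$.

For $\sigma\in\Sigma$, the functions $g_{D_k}|_{C_\sigma}$ are smooth. They converge to a function $g_\sigma$, both in $L^1$ and locally uniformly outside a finite set. For a smooth real function $\phi$ on $X^\circ(\mathbb C)$, put
$$I_k(\sigma)=\int_{C_\sigma}g_{D_k}\,dd^c\phi,\qquad I(\sigma)=\int_{C_\sigma}g_\sigma\,dd^c\phi.$$
Each $I_k$ is continuous on the complex points of a dense open subscheme of $B^\circ$, hence on $\Sigma$. We also have
$$|I-I_k|(\sigma)\le\varepsilon_k\int_{C_\sigma}g_{\mathcal E}\,|dd^c\phi|,$$
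and the last integral is locally bounded on $B^\circ(\mathbb C)$. So $I$ is continuous on $\Sigma$.

Let $\psi$ be a smooth function with compact support on $B^\circ(\mathbb C)$. Let $T$ be the model divisor with zero finite part whose Green function is the average of $\psi\phi$ under complex conjugation. By the theorems of Fubini and Stokes,
$$D_k\cdot T\cdot H^r=\int\psi\phi\;c_1(D_k)\,c_1(H)^r=\int_\Sigma\psi I_k\;c_1(H)^r.$$
In the limit, $\int_\Sigma\psi I\,c_1(H)^r=0$ for all $\psi$. Since $\Sigma$ has full measure and $I$ is continuous on it, $I$ vanishes on $\Sigma$.

Every smooth function on $C_\sigma$ is the restriction of some $\phi$. Thus $dd^cg_\sigma=0$ as a distribution on the compact connected surface $C_\sigma$, and $g_\sigma$ is constant. ∎

### 4.2. Arbitrary dimension

**Theorem 4.3.** *Let $d=\operatorname{trdeg}_FE\ge0$ and $D\in\mathbf D(E)$. Suppose that*
$$D\cdot A_1\cdots A_d\cdot H_1\cdots H_r=0$$
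*for all integrable $A_i\in\mathbf D(E)$ and $H_j\in\mathbf D(F)$. Then $D$ is principal.*

*Proof.* We argue by induction on $n=d+r$. If $n=0$, then $D$ is a real Arakelov divisor of degree zero on a number field. It is principal by the finiteness of the class group and Dirichlet's unit theorem.

Let $n\ge1$. If $d=0$, the hypothesis is unchanged when we replace $F$ by the algebraic closure of $\mathbb Q$ in $E$. So we may assume that $d\ge1$. Choose a field $F\subset F'\subset E$ that is algebraically closed in $E$ and has $\operatorname{trdeg}_{F'}E=1$. Write $E=F'(C)$.

Let $A$ be an ample model divisor of $E$, and let $P\in\mathbf D(F')$ be given by Lemma 4.1. For integrable $B_i\in\mathbf D(F')$ and $H_j\in\mathbf D(F)$,
$$P\cdot B_1\cdots B_{d-1}\cdot H_1\cdots H_r=D\cdot A\cdot B_1\cdots B_{d-1}\cdot H_1\cdots H_r=0.$$
The induction hypothesis for $F'/F$ shows that $P$ is principal. Consequently
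$$D\cdot A\cdot B_1\cdots B_{n-1}=0\qquad\text{for all integrable }B_i\in\mathbf D(F').\tag{4.1}$$
By (I2), this holds for every integrable $A$.

Proposition 4.2, applied to $E/F'$, gives $D=N+\widehat{\rm div}(u)$ with $N\in\mathbf D(F')$. Substitute this in (4.1), with $A$ ample, and use (I3). We get $N\cdot B_1\cdots B_{n-1}=0$ for all integrable $B_i\in\mathbf D(F')$. By the induction hypothesis $N$ is principal, and so is $D$. ∎

## 5. Proofs of Theorem A and Proposition 1.1

Let $E=F(V)$. Choose rational sections, and write $M,L_i\in\mathbf D(E)$ for the divisors of $\overline M,\overline L_i$. Put $\Pi=L_1\cdots L_{d-1}$. By (I2), the relations $\equiv$ and $\preceq$ may equally be tested on the nef elements of $\mathbf D(F)$.

Let $\mathbf H=H_1\cdots H_r$ be a product of nef elements of $\mathbf D(F)$ with $e\cdot\mathbf H>0$. Every product of nef elements is a limit of such products, as one sees by adding a small ample divisor to each factor.

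Let $\mathcal W$ be the space of integrable elements of $\mathbf D(E)$, and let $\mathcal N$ be its nef cone. Give $\mathcal W$ the form
$$(X_0,\dots,X_d)\longmapsto X_0\cdots X_d\cdot\mathbf H.$$
It satisfies (P) by (I1) and (H) by Lemma 2.1. By (I3), we have $e^2\sim0$, $e\not\sim0$, and
$$N\sim\frac{N\cdot\mathbf H}{e\cdot\mathbf H}\,e\qquad\text{for }N\in\mathbf D(F).\tag{5.1}$$
By (5.1) and (I1), a weakly $\overline L$-bounded integrable bundle defines an element of $\overline B(L)$.

Put $q(x,y)=xy\Pi\cdot\mathbf H$. Then $q(e,e)=0$. The condition $\widetilde M\cdot\widetilde L_1\cdots\widetilde L_{d-1}=0$ says that $q(M,e)=0$.

### Proof of Theorem A

**The inequality.** By supercriticality, there is a nef $H_0\in\mathbf D(F)$ with
$$e\cdot H_0^r>0\qquad\text{and}\qquad L_i^2\Pi\cdot H_0^r>0\quad\text{for all }i.$$
Indeed, take the sum of an ample divisor and all the nef elements that witness supercriticality.

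Suppose first that all $H_j-\varepsilon H_0$ are nef for some $\varepsilon>0$. Then the positivity hypothesis of Proposition 3.2 holds. Since $e\in\overline B(L_i)$ and $e\not\sim0$, that proposition shows that $e\notin\ker q$. Lemma 3.1(2) gives $q(M,M)\le0$. For arbitrary nef $H_j$, apply this to $H_j+\varepsilon H_0$ and let $\varepsilon\to0$.

**Equality.** If $\overline M\in\pi^*\widehat{\rm Pic}(F)_{\rm int}+\mathcal U(V)$, equality follows from (I1) and (I3).

Conversely, assume equality and weak boundedness. Take $\mathbf H=H^r$, where $H-H_0$ is nef. Lemma 3.1(2) gives a number $c(H)$ with $(M-c(H)e)\Pi\sim0$. By Proposition 3.2,
$$(M-c(H)e)\cdot X_1\cdots X_d\cdot H^r=0\qquad\text{for all }X_i\in\mathcal W.\tag{5.2}$$

We next show that the numbers $c(H)$ come from a single element of $\mathbf D(F)$. Choose a tower
$$F=F_0\subset F_1\subset\dots\subset F_d=E$$
in which each step has transcendence degree one and each field is algebraically closed in $E$. Choose an ample model divisor $A_j$ of each $F_j$, for $j\ge1$. The number $a=\widetilde A_1\cdots\widetilde A_d$ is the product of their degrees on the successive curves, so $a>0$.

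Applying Lemma 4.1 successively down the tower, we obtain $N\in\mathbf D(F)$ such that
$$a\,(N\cdot H^r)=M\cdot A_d\cdots A_1\cdot H^r$$
for all integrable $H$. When $H-H_0$ is nef, (5.2) gives $N\cdot H^r=c(H)\,(e\cdot H^r)$. So by (I3),
$$(M-N)\cdot X_1\cdots X_d\cdot H^r=0.$$

Put $H=H_0+\sum t_jH_j$, with $H_j$ nef and $t_j\ge0$, and take the coefficient of $t_1\cdots t_r$. This shows that $M-N$ satisfies the hypothesis of Theorem 4.3. Hence
$$M=N+\widehat{\rm div}(u)\qquad\text{for some }u\in E^\times\otimes\mathbb R.$$

It remains to check that $N$ is an integrable adelic divisor in the sense of [YZ26]. Let $V'\subset V$ be a dense open set on which the chosen section of $\overline M$ and the functions occurring in $u$ are invertible. Then $M'=M-\widehat{\rm div}(u)$ is an integrable adelic divisor on $V'$.

Let $(M'_k)$ be a defining Cauchy sequence for $M'$, and let $N_k\to N$ be model divisors of $F$. Then $|M'_k-N_k|\le\varepsilon_k\mathcal E$, where $\mathcal E$ is the sum of a boundary divisor and a model divisor of $F$.

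Fix a closed point $x\in V'$. Restrict to $x$, take the norm to $F$, and divide by $[F(x):F]$. This operation preserves effectivity and fixes $N_k$. Passing to the limit gives
$$N=\frac{1}{[F(x):F]}\operatorname{Nm}_{F(x)/F}(M'|_x).$$
The right side is a divisor of the vector-valued height of $x$, which is an integrable adelic line bundle $\overline N$ on $F$ [YZ26, §5.3]. Lemma 2.2 now gives $\overline M-\pi^*\overline N\in\mathcal U(V)$. ∎

### Proof of Proposition 1.1

(1) A supercritical tuple has $(\sum L_i)^{d+1}\not\equiv0$ by (P). Conversely, suppose that $L_i^2\Pi\equiv0$ for some $i$. Fix $\mathbf H$ with $e\cdot\mathbf H>0$.

Let $X_0\cdots X_d$ be any monomial in the $L_j$ with $X_0\cdots X_d\cdot\mathbf H=0$. Put $q'(x,y)=xyX_2\cdots X_d\cdot\mathbf H$. A product of $d$ big nef geometric classes is positive, by the Khovanskii–Teissier inequality on models and passage to the limit. So $q'(e,X_0)$ and $q'(e,X_1)$ are positive.

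Choose $\lambda>0$ with $q'(e,X_0-\lambda X_1)=0$. Since $q'(X_0,X_1)=0$, Lemma 3.1(2) gives
$$q'(X_0,X_0)+\lambda^2q'(X_1,X_1)\le0.$$
Both terms therefore vanish. Thus a vanishing monomial still vanishes when one factor is replaced by a copy of another of its factors.

Every $L_j$ occurs in $L_i^2\Pi$. Starting there, we can reach any monomial by repeatedly lowering an exponent that is too large and raising one that is too small. Hence $(\sum L_j)^{d+1}\cdot\mathbf H=0$.

(2) Suppose that $L_i^2\Pi\equiv0$, and fix $\mathbf H$ as before. For $X,X'\in B(L_i)$, the four numbers $q(L_i\pm\varepsilon X,L_i\pm\varepsilon X')$ are nonnegative and have sum zero. So $q$ vanishes on $B(L_i)\times B(L_i)$. Write $M$ as a weak limit of $X_k+c_ke$ with $X_k\in B(L_i)$.

If $e$ is orthogonal to $B(L_i)$, then $q$ vanishes on $B(L_i)+\mathbb Re$. Taking limits in one variable and then the other gives $q(M,M)=0$.

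Otherwise, choose $X\in B(L_i)$ with $q(e,X)\ne0$. Pairing with $X$ shows that $c_k$ converges to some $c$. Then $M-ce$ is the weak limit of the $X_k$, and $q(M,M)=q(M-ce,M-ce)=0$. ∎

## 6. Proofs of Theorem B and Corollary C

We use the following theorem of Qu and Yin [QY, Theorem 4.10]. Let $\mathcal X$ be a normal, generically smooth, projective arithmetic variety. Let $A$ be an ample hermitian bundle on $\mathcal X$, and let $Y\subset\mathcal X_{\mathbb Q}$ be closed. Then there are sections $s_k\in H^0(\mathcal X,m_kA)$ such that:

* $m_k^{-1}\log\|s_k\|\to0$ in $L^1$;
* $\operatorname{div}(s_k)$ has no vertical component;
* $\operatorname{div}(s_k)_{\mathbb Q}$ is smooth and contains no component of $Y$.

**Lemma 6.1.** *Let $\mathcal X$ be as above, with a dominant morphism of relative dimension $d\ge0$ to a generically smooth model $\mathcal B$ of $F$. Let $A$ be ample on $\mathcal X$, let $H$ be ample on $\mathcal B$, and let $G$ be a smooth model divisor on $\mathcal X$. If $h_G^H\ge0$ on a dense open subset of $\mathcal X_F$, then $G\cdot A^d\cdot H^r\ge0$.*

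*Proof.* We argue by induction on $d$. For $d=0$, the number is a positive multiple of the height of the point $\mathcal X_F$.

Let $d\ge1$. Choose a divisor $Y\subset\mathcal X_{\mathbb Q}$ containing the complement of the given open set in $\mathcal X_F$, and take sections $s_k$ as above. No component of $\operatorname{div}(s_k)_{\mathbb Q}$ lies in $Y$.

Every component of $\operatorname{div}(s_k)$ dominates $\mathcal B$. This is clear if $r=0$. If $r\ge1$, then $\operatorname{div}(s_k)_{\mathbb Q}$ is a smooth ample divisor on a variety of dimension at least two. It is therefore irreducible, and it meets $\mathcal X_F$.

So the induction hypothesis applies to the normalization of each component. Consider the formula
$$G\cdot A^d\cdot H^r=\frac1{m_k}\bigl(G\cdot A^{d-1}\cdot H^r\bigr)\big|_{\operatorname{div}(s_k)}-\int\frac{\log\|s_k\|}{m_k}\,c_1(G)\,c_1(A)^{d-1}c_1(H)^r.$$
The first term is nonnegative, and the integral tends to zero. ∎

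### Proof of Theorem B

Condition (a) implies (c) by (I2), Theorem 4.3 and Lemma 2.2.

If (c) holds, then $\overline M$ is a limit of principal model divisors supported on the boundary. All its intersection numbers and all its heights vanish. This gives (a), (b) and (d).

**(b) implies (a).** Choose smooth model divisors $M_k$ representing $M$, with $|M-M_k|\le\varepsilon_k\mathcal E$ for a smooth boundary divisor $\mathcal E$. Fix ample model divisors $A$ of $E$ and $H$ of $F$. For rational $\delta>0$, put $G=M_k+\varepsilon_k\mathcal E+\delta e$. By (b),
$$h_G^H\ge h_M^H+\delta\,(e\cdot H^r)\ge0$$
on a dense open subset of $V$.

Pass to a common generically smooth model. There $A$ is a limit of ample divisors, so Lemma 6.1 gives $G\cdot A^d\cdot H^r\ge0$. Letting $k\to\infty$ and $\delta\to0$, we obtain $M\cdot A^d\cdot H^r\ge0$. The same argument applies to $-M$, so
$$M\cdot A^d\cdot H^r=0.$$
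By (I2), this holds for all nef model divisors $A$ and $H$. Polarizing in both variables and applying (I2) again gives (a).

**(d) implies (a).** Choose a nef $H_0$ with $L^{d+1}\cdot H_0^r>0$ and $e\cdot H_0^r>0$. Use the form of §5 with $\mathbf H=H^r$, where $H-H_0$ is nef. Lemma 3.1(1), with $a=L$, gives $ML^{d-1}\sim0$. Proposition 3.2 gives $M\sim0$. Polarizing in $H$ gives (a). ∎

### Proof of Corollary C

(1) Choose a nef $H_0$ with $A^{d+1}\cdot H_0^r>0$. Let $H-H_0$ be nef, and put
$$s_i=A^{d+1-i}\cdot B^i\cdot H^r.$$
Lemma 2.1 gives $s_i^2\ge s_{i-1}s_{i+1}$.

The corresponding numbers for $A+\varepsilon B$ and $B+\varepsilon A$ are positive and log-concave. Letting $\varepsilon\to0$, we obtain
$$s_i^{d+1}\ge s_0^{d+1-i}s_{d+1}^i=s_0^{d+1}>0.$$
On the other hand, a positive log-concave sequence with $s_0=s_1$ is nonincreasing. Hence all the $s_i$ are equal.

Put $M=A-B$ and $L=A+B$. Then $M\cdot L^d\cdot H^r=0$ and $M^2\cdot L^{d-1}\cdot H^r=0$. Also $M$ is $L$-bounded. Polarizing in $H$ gives condition (d) of Theorem B.

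(2) Apply the same log-concavity argument to the numbers $e\cdot A^{d-i}\cdot B^i$. It shows that they all equal one number $b>0$.

The fundamental inequality [YZ26, Theorem 5.3.3] says that the essential minimum of a nef $\overline L$ with $\widetilde L^d>0$ is at least $\overline L^{d+1}/((d+1)\widetilde L^d)$. For $\overline L=\overline A+\overline B$, it gives $(A+B)^{d+1}=0$. So all products $A^{d+1-i}\cdot B^i$ vanish. Since $e^2\sim0$,
$$(A+e)^{d+1-i}\cdot(B+e)^i=(d+1)b>0\qquad\text{for all }i.$$
Now apply part (1) to $A+e$ and $B+e$. ∎
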